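\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
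\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Homotopy Types of Toric Wonderful Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every dimension $n\geq 4$ the homotopy type of a wonderful model is not determined by the combinatorics of the arrangement. This holds for toric and for hyperplane arrangements, and for all building sets. In dimension at most three even the diffeomorphism type is combinatorial. For products of toric arrangements of total dimension at least four, a wonderful model together with its boundary classes determines the arrangement up to isotopy. Our tool is a fourfold Massey product modulo $N$, whose value is a root of unity that can be read off from the equations of the layers.
\end{abstract}

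\maketitle

\section{Introduction}

Let $T$ be a complex algebraic torus of dimension $n$, with character lattice $\Lambda$ written additively. By a \emph{subtorus} we mean a coset $W$ of a closed connected subgroup. It is described by the lattice $\Gamma_W\subseteq\Lambda$ of the characters that are constant on $W$, and by the homomorphism $\phi_W\colon\Gamma_W\to\CC^*$ that records their values. A \emph{toric arrangement} is a finite set $\A$ of proper subtori. It is \emph{divisorial} if they all have codimension one, and \emph{essential} if their lattices span $\Lambda\otimes\QQ$. The connected components of the intersections are the \emph{layers}. They form a poset $\LL$ under reverse inclusion, with minimum $T$. The \emph{combinatorial data} of $\A$ consist of $\LL$ and of the lattices $\Gamma_W$; the values $\phi_W$ are forgotten. A guiding problem in the subject is to decide how much topology these data retain. For hyperplane arrangements one asks the same about the matroid.

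Wonderful models are smooth projective compactifications of the complement of an arrangement. They were constructed by De Concini and Procesi \cite{DP95} in the linear case, and by De Concini and Gaiffi \cite{DG18} in the toric case. The invariants of these varieties that have been computed are combinatorial. In the linear case this is true of the cohomology ring \cite{DP95,FY04} and, for the maximal building set, of the $K$-ring \cite{LLPP24}, the complex cobordism ring \cite{GP26}, the Chern numbers \cite{Che25} and the quantum cohomology \cite{RU22}. In the toric case the integral cohomology ring was presented in \cite{DG19} for well-connected building sets, and by Giordani, Pagaria and Siconolfi \cite{GPS24} for arbitrary ones. Wonderful models are simply connected and rationally formal \cite{DGMS75}, so their rational homotopy type is combinatorial as well. For complements, Rybnikov \cite{Ryb11} showed that the matroid does not determine the fundamental group. To our knowledge it was not known whether the homotopy type, or the diffeomorphism type, of a wonderful model is combinatorial. We answer this question in every dimension.

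Our main result (Theorem~\ref{thm:main}) says that for $n\geq4$ a single matroid of rank $n+1$ can have arbitrarily many complex realizations whose wonderful models are pairwise not homotopy equivalent. The same is true for toric arrangements in $(\CC^*)^n$ with fixed combinatorial data. No choice of building set or fan avoids the phenomenon. More precisely, we attach a field to the homotopy type, and in our examples it is the cyclotomic field over which the arrangement is defined. The bound on $n$ is sharp (Proposition~\ref{prop:low}).

We also identify the missing information. Pagaria \cite{Pag19} observed that toric arrangements with the same data may fall into several classes of \emph{poset isotopy}, and proved that isotopic arrangements have diffeomorphic complements. For products of arrangements we prove a converse in terms of wonderful models (Theorem~\ref{thm:torelli}): a homotopy equivalence that respects the classes of the boundary divisors exists only if the arrangements are isotopic. Finally, the disconnected intersections that complicate the presentation of \cite{GPS24} also have a homotopical effect: in dimension at least four they obstruct formality modulo a prime (Theorem~\ref{thm:formal}).

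All three results come from one computation of a matric Massey product (Theorem~\ref{thm:massey}). Nontrivial triple products modulo a prime were found by Ekedahl \cite{Eke86} on projective surfaces, and by Matei \cite{Mat06} on complements of hyperplane arrangements. Wonderful models have no odd cohomology, so their triple products vanish and we need fourfold ones. Our computation is inspired by the work of Carlson, Clemens and Morgan \cite{CCM81}, who showed that the mixed Hodge structure on the homotopy of a blowup records Abel--Jacobi invariants of the centres. Here it is the torsion part of such invariants that becomes topological. To bound the products from above we use the Galois weight argument of Cirici and Horel \cite{CH22}. Our examples are arrangements of gain graphs \cite{Zas03} built from triangulated manifolds, in the spirit of the incidence theorems of Fomin and Pylyavskyy \cite{FP23}.

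The paper is organized in the following way. Section~\ref{sec:layers} introduces an abelian group whose torsion separates the isotopy classes. Section~\ref{sec:massey} sets up the Massey products, and Section~\ref{sec:models} collects what we need about wonderful models. The main theorems are stated in Section~\ref{sec:results}. The central computation occupies Section~\ref{sec:product}, and the theorems are deduced from it in Section~\ref{sec:proofs}. Section~\ref{sec:low} treats dimension at most three.

\section{Translations of layers}\label{sec:layers}

When we say that two arrangements $\A,\A'$ in $T$ have \emph{the same combinatorial data}, we fix an isomorphism $W\mapsto W'$ of their posets of layers that carries $\A$ to $\A'$ and satisfies $\Gamma_W=\Gamma_{W'}$. They are \emph{poset isotopic} if the layers $W$ can be translated continuously to the layers $W'$ through arrangements with the same data.

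\begin{definition}
Let $\cS$ be a finite set of subtori. For $W\in\cS$ and $\chi\in\Gamma_W$, write $[\chi]_W$ for the corresponding element of $\bigoplus_{W\in\cS}\Gamma_W$. The group $\Theta(\cS)$ is the quotient of this direct sum by the relations
\[
[\chi]_W=[\chi]_U\qquad\text{for $U\subset W$ in $\cS$ and $\chi\in\Gamma_W$.}
\]
The maps $\phi_W$ define a homomorphism $\phi\colon\Theta(\cS)\to\CC^*$.
\end{definition}

The group $\Theta(\LL)$ depends only on the combinatorial data. It is a toric analogue of the Tutte group of a matroid \cite{DW89}. The next statement reformulates the description of isotopy classes by discriminantal arrangements in \cite{Pag19}.

\begin{proposition}\label{prop:isotopy}
The arrangements with the same data as $\A$ are parametrized by a Zariski open subset $\mathcal U$ of $\Hom(\Theta(\LL),\CC^*)$. Two of them are poset isotopic if and only if their homomorphisms agree on the torsion subgroup of $\Theta(\LL)$.
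\end{proposition}

\begin{proof}
For $\psi\in\Hom(\Theta(\LL),\CC^*)$, let $W(\psi)$ be the translate of $W$ on which each $\chi\in\Gamma_W$ takes the value $\psi([\chi]_W)$. Inclusions of layers are preserved. Two translates $W_1(\psi)$ and $W_2(\psi)$ meet exactly when $\psi([\chi]_{W_1})=\psi([\chi]_{W_2})$ for all $\chi\in\Gamma_{W_1}\cap\Gamma_{W_2}$. Hence the set $\mathcal U$ of those $\psi$ for which disjoint layers stay disjoint is Zariski open. It contains the homomorphism of every arrangement with the given data.

Conversely, let $\psi\in\mathcal U$, and let $U_1,\dots,U_k$ be the components of a nonempty intersection $W_1\cap W_2$. The subtori $U_i(\psi)$ are disjoint and lie in $W_1(\psi)\cap W_2(\psi)$, which is a translate of $W_1\cap W_2$. So they are its components, and the $W(\psi)$ are the layers of an arrangement with the same data.

The connected components of $\Hom(\Theta(\LL),\CC^*)$ are the fibres of the restriction to the torsion subgroup. They are irreducible, so their nonempty Zariski open subsets are path connected.
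\end{proof}

\begin{lemma}\label{lemma:curves}
Let $\A$ be essential and divisorial, and let $\LL^{\leq1}$ be the set of layers of dimension at most one. The natural map $\Theta(\LL^{\leq1})\to\Theta(\LL)$ is an isomorphism.
\end{lemma}

\begin{proof}
Call a layer of dimension zero a point. Every layer $W$ contains a point. We claim that any two points of $W$ are joined by a chain of one-dimensional layers contained in $W$. This is clear if $\dim W\leq1$. Otherwise, every point of $W$ lies in a layer of codimension one in $W$. These layers are not all parallel, and two that are not parallel share a point. The claim follows by induction on $\dim W$.

Therefore, for $\chi\in\Gamma_W$, the element $[\chi]_p\in\Theta(\LL^{\leq1})$ does not depend on the point $p\in W$. Sending $[\chi]_W$ to it defines the inverse map.
\end{proof}

\begin{example}\label{ex:running}
Let $\zeta\neq1$ be an $N$-th root of unity, and consider in $(\CC^*)^2$ the four subtori
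\[
x=1,\qquad xy^N=1,\qquad y=1,\qquad y=\zeta .
\]
The points are $(1,\omega)$ with $\omega^N=1$. Up to relabelling them, the combinatorial data do not depend on $\zeta$. Here $\Theta(\LL)\simeq\ZZ^2\oplus(\ZZ/N)^{N-1}$. The element $g=[y]_{(1,\zeta)}-[y]_{(1,1)}$ has order $N$, and $\phi(g)=\zeta$. Thus different values of $\zeta$ give different isotopy classes.
\end{example}

\section{Generalities on Massey products}\label{sec:massey}

We use a variant of the matric Massey products of May \cite{May69} that has no indeterminacy. Let $C$ be a differential graded algebra over $\ZZ/N$ whose cohomology $H$ is commutative and vanishes in odd degrees.

\begin{definition}
A \emph{cyclic system} $u=(u_0,\dots,u_4)$ consists of an element $u_0$, a row vector $u_1$, two matrices $u_2,u_3$ and a column vector $u_4$, such that the entries of $u_i$ lie in $H^{2d_i}$ with $d_i\geq1$, and
\[
u_0u_1=0,\quad u_1u_2=0,\quad u_2u_3=0,\quad u_3u_4=0,\quad u_4u_0=0 .
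\]
\end{definition}

Choose matrices of cocycles $A_1,\dots,A_4$ representing $u_1,\dots,u_4$, and then matrices of cochains with
\begin{equation}\label{eq:defining}
\begin{gathered}
dA_{12}=A_1A_2,\qquad dA_{23}=A_2A_3,\qquad dA_{34}=A_3A_4,\\
dA_{123}=A_{12}A_3-A_1A_{23},\qquad dA_{234}=A_{23}A_4-A_2A_{34}.
\end{gathered}
\end{equation}
The second line can always be solved, because its right-hand sides are cocycles of odd degree. Then
\[
m=A_{123}A_4+A_{12}A_{34}+A_1A_{234}
\]
is a cocycle. We set $\langle u\rangle=u_0\cdot[m]\in H^{2(d_0+\dots+d_4-1)}$.

\begin{lemma}\label{lemma:welldefined}
The class $\langle u\rangle$ does not depend on the choices. It is natural for morphisms of such algebras, and multiplying one $u_i$ by a scalar multiplies it by that scalar. It vanishes if $C$ is formal.
\end{lemma}

\begin{proof}
Two choices of $A_i$ differ by a coboundary. Once the $A_i$ are fixed, so do two choices of $A_{i,i+1}$, which has odd degree. Each row of the following table preserves \eqref{eq:defining} and the class of $m$.
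\[
\begin{array}{l|l|l}
\text{change}&\text{accompanying changes}&\text{change of }m\\ \hline
A_1+dB& A_{12}+BA_2,\ A_{123}-BA_{23}& d(BA_{234})\\
A_2+dB& A_{12}+A_1B,\ A_{23}+BA_3,\ A_{234}-BA_{34}&0\\
A_3+dB& A_{23}+A_2B,\ A_{34}+BA_4,\ A_{123}-A_{12}B&0\\
A_4+dB& A_{34}+A_3B,\ A_{234}-A_{23}B& d(A_{123}B)\\
A_{12}+dB& A_{123}+BA_3& d(BA_{34})\\
A_{23}+dB& A_{123}-A_1B,\ A_{234}+BA_4&0\\
A_{34}+dB& A_{234}-A_2B&-d(A_{12}B)
\end{array}
\]
It remains to change $A_{123}$ and $A_{234}$ by cocycles. This changes $[m]$ by a combination of entries of $u_4$ and $u_1$, and these are killed by $u_0$. Naturality and homogeneity follow from the independence of the choices. If the differential of $C$ is zero, we may take all the cochains to be found in \eqref{eq:defining} equal to zero. By naturality, this proves the last claim.
\end{proof}

We call a smooth connected complex projective variety \emph{even} if its integral cohomology vanishes in odd degrees. By Poincar\'e duality the cohomology is then torsion free.

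\begin{definition}
Let $Y$ be an even variety of dimension $n$. Let $u$ be a cyclic system for the singular cochain algebra $C^*(Y;\ZZ/N)$, with $d_0+\dots+d_4=n+1$. The \emph{value} of $u$ is the $N$-th root of unity
\[
\exp\Bigl(\frac{2\pi i}{N}\int_Y\langle u\rangle\Bigr).
\]
The \emph{Massey field} $\KK(Y)\subset\CC$ is generated by the values of all such systems, for all $N$.
\end{definition}

Pullback along a map of degree $1$ between even varieties, for instance a birational morphism, preserves values. A map of degree $-1$ inverts them. Hence \emph{$\KK(Y)$ depends only on the homotopy type of $Y$}.

The next lemma is the weight argument of \cite{CH22}, in the form that we need.

\begin{lemma}\label{lemma:galois}
Let $Y$ be an even variety defined over a number field $F\subset\CC$. Assume that the ring $H^*(Y;\ZZ)$ is generated by classes of algebraic cycles defined over $F$. Then $\KK(Y)\subseteq F$.
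\end{lemma}

\begin{proof}
By the comparison theorem of \cite{AM69}, the algebra $C^*(Y;\ZZ/N)$ is connected by quasi-isomorphisms to the \'etale cochain algebra of $Y_{\overline F}$, on which $\operatorname{Gal}(\overline F/F)$ acts (see also \cite[Section 3]{CH22}). Suppose that $\sigma$ raises the $N$-th roots of unity to the power $k\in(\ZZ/N)^*$. The class of a cycle of codimension $j$ defined over $F$ is invariant in $H^{2j}(Y_{\overline F};\mu_N^{\otimes j})$. So $\sigma$ acts on $H^{2j}(Y;\ZZ/N)$ as multiplication by $k^{-j}$. By Lemma~\ref{lemma:welldefined},
\[
k^{-n}\langle u\rangle=\sigma\langle u\rangle=\langle\sigma u\rangle=k^{-(n+1)}\langle u\rangle .
\]
Thus $k\langle u\rangle=\langle u\rangle$, which says that $\sigma$ fixes the value of $u$.
\end{proof}

If $F$ is real, the same argument with complex conjugation shows that all values are $\pm1$, without any \'etale theory.

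\section{Recollection on wonderful models}\label{sec:models}

Let $X=X_\Delta$ be a smooth projective toric variety with torus $T$. We identify a ray with its primitive generator $r$, and write $D_r$ for its divisor. A character has the \emph{equal-sign property} if it is nonnegative or nonpositive on each cone; it then extends to a morphism $X\to\PP^1$. Following \cite{DG18}, the fan $\Delta$ is \emph{good} for a set of subtori if, for each of them, the lattice $\Gamma_W$ has a basis $\B_W$ of equal-sign characters. It is good for $\A$ if it is good for the layers.

In this case the cones contained in $\Ann\Gamma_W$ form the fan of the closure $\overline W$, which is a smooth projective toric variety. The same cones define an open subset of $X$ isomorphic to $\overline W\times(\CC^*)^{\cd W}$, where $\cd$ denotes codimension. This subset is the preimage of $(\CC^*)^{\cd W}$ under the morphism $X\to(\PP^1)^{\cd W}$ given by $\B_W$. In particular $\overline W$ is a fibre of that morphism, it has trivial normal bundle, and $H^2(X;\ZZ)\to H^2(\overline W;\ZZ)$ is surjective.

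Given a good fan and a building set $\G\subseteq\LL\setminus\{T\}$, the \emph{wonderful model} $Y(X_\Delta,\G)$ is the closure of the complement of $\A$ in $\prod_{G\in\G}\Bl_{\overline G}X$. We refer to \cite{DG18,Li09,GPS24} for building sets and for the following facts.
\begin{enumerate}[label=(W\arabic*)]
\item\label{w:boundary} The model is an iterated blowup of $X$ along smooth centres. Its boundary is a simple normal crossing divisor, with components the pullbacks of the $D_r$ and one divisor $D_G$ for each $G\in\G$. For $G\in\G$, the ideal of $\overline G$ pulls back to the ideal of the divisor $\sum_{U\in\G,\,U\subseteq G}D_U$.
\item\label{w:irreducible} The set $\LL\setminus\{T\}$ is a building set, called \emph{maximal}. If $\A$ is divisorial, every building set contains the \emph{irreducible} layers. These are the layers $W\neq T$ such that the characters of the members of $\A$ containing $W$ form a connected matroid.
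\item\label{w:ring} The model is even. Its cohomology ring is generated by the classes of the boundary strata, with relations that depend only on $\Delta$, $\G$ and the combinatorial data. This is the main theorem of \cite{GPS24}.
\end{enumerate}

Now let $\HH$ be an essential hyperplane arrangement in $V=\CC^{n+1}$, and let $\G$ be a building set of flats that contains $0$. The wonderful model is the closure of the projective complement in $\prod_{F\in\G}\PP(V/F)$. It is an even variety of dimension $n$. Every building set contains the flats that are irreducible in the above sense. The cohomology ring is generated by the boundary divisors, with relations that depend only on the matroid and on $\G$ \cite{DP95,FY04}.

\begin{definition}
A primitive cocharacter $v$ is \emph{separated} in $\Delta$ if $v$ and $-v$ are rays and no toric divisor meets both $D_v$ and $D_{-v}$. A good fan for $\A$ is \emph{fine} if the direction of every one-dimensional layer is separated.
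\end{definition}

The barycentric subdivision of any good fan is fine, since no cone contains two opposite rays.

\section{The homotopy type of wonderful models}\label{sec:results}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $n\geq4$ and $N\geq2$. There exist two families, indexed by the $N$-th roots of unity $\zeta$:
\begin{enumerate}[label=(\roman*)]
\item essential divisorial toric arrangements $\A_\zeta$ in $(\CC^*)^n$, all with the same combinatorial data,
\item essential hyperplane arrangements $\HH_\zeta$ in $\CC^{n+1}$, all with the same matroid,
\end{enumerate}
such that every wonderful model $Y$ of $\A_\zeta$ or of $\HH_\zeta$, for any building set and any good fan, satisfies
\[
\KK(Y)=\QQ(\zeta).
\]
In particular, for $N=3^k$ each family contains $k+1$ arrangements whose wonderful models, for a fixed building set and fan, have isomorphic cohomology rings and are pairwise not homotopy equivalent.
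\end{theorem}

The \emph{product} of arrangements $\A_1$ in $T_1$ and $\A_2$ in $T_2$ consists of the subtori $W_1\times T_2$ and $T_1\times W_2$ with $W_i\in\A_i$.

\begin{theorem}\label{thm:torelli}
Let $\A$ be the product of two essential divisorial arrangements in tori of positive dimension, with total dimension $n\geq4$. Let $\A'$ have the same combinatorial data. Let $Y$ and $Y'$ be their wonderful models for a fine fan and the maximal building set. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\phi$ and $\phi'$ agree on the torsion subgroup of $\Theta(\LL)$;
\item $\A$ and $\A'$ are poset isotopic;
\item there is a diffeomorphism $Y\to Y'$ that maps each boundary divisor onto the corresponding one, preserving all orientations;
\item there is a homotopy equivalence $f\colon Y\to Y'$ with $f^*[D']=[D]$ for every pair of corresponding boundary divisors.
\end{enumerate}
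\end{theorem}

The factors are arbitrary. So the isotopy class of any essential divisorial arrangement in dimension at least three is detected in this way after multiplying it by the arrangement $\{1\}$ in $\CC^*$.

\begin{theorem}\label{thm:formal}
Let $\A$ be a divisorial toric arrangement in dimension $n\geq4$. Suppose that some $n-1$ of its members intersect in a curve whose number of components is divisible by the prime $\ell$. Let $Y$ be the wonderful model for a fine fan and the maximal building set. Then the algebra $C^*(Y;\FF_\ell)$ is not formal.
\end{theorem}

\begin{example}
Take the arrangement of Example~\ref{ex:running} in $(\CC^*)^4$, with coordinates $x,y,z,w$, and add the subtori $z=1$ and $w=1$. For a fine fan and the maximal building set, the wonderful model is not formal modulo any prime that divides $N$. For two different values of $\zeta$, the isomorphism of cohomology rings given by \ref{w:ring} is not induced by a homotopy equivalence.
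\end{example}

\begin{remark}
We do not know whether Theorem~\ref{thm:torelli} holds for all arrangements of dimension at least four that are not products. Note also that the Massey field does not distinguish Galois conjugate arrangements. For these we only obtain the statement with boundary classes.
\end{remark}

\section{A fourfold Massey product}\label{sec:product}

Let $v$ be a primitive cocharacter, with image $T_v\subset T$.

\begin{definition}
A \emph{ruled configuration} with direction $v$ is a finite set $\cS=\cP\sqcup\cZ$ of $T_v$-stable subtori. The members of $\cP$ are curves and the members of $\cZ$ are surfaces. We require that every surface contains a curve of $\cP$, and that two distinct surfaces intersect in a possibly empty union of curves of $\cP$.
\end{definition}

\begin{theorem}\label{thm:massey}
Let $n\geq4$, let $\cS$ be a ruled configuration with direction $v$, and let $\Delta$ be a good fan for $\cS$ in which $v$ is separated. Let $Y\to X_\Delta$ be a birational morphism from an even variety, such that the ideal of $\overline W$ becomes invertible on $Y$ for every $W\in\cS$. If $g\in\Theta(\cS)$ and $Ng=0$, then $Y$ has a cyclic system modulo $N$ with value $\phi(g)$.
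\end{theorem}

The idea is to choose logarithms of the equations of each curve. When two curves lie on a common surface, some of these logarithms differ by integer multiples of $2\pi i$. If $\phi(g)\neq1$, no choice makes all these integers vanish. The Massey product adds them up. The proof takes the rest of the section.

\subsection{Relations in a blowup}

Put $X=X_\Delta$ and $T'=T/T_v$, and let $\Gamma=v^\perp$ be the character lattice of $T'$. After a choice of splitting, the open subset $X^\circ$ given by the rays $\pm v$ is $T'\times\PP^1$. The divisors $D_0=D_v$ and $D_\infty=D_{-v}$ meet it in $T'\times\{0\}$ and $T'\times\{\infty\}$. For $L\in\cP$ and $Z\in\cZ$ we have
\[
\overline L=\{p_L\}\times\PP^1,\qquad \overline Z\cap X^\circ=C_Z\times\PP^1,
\]
where $p_L$ is a point and $C_Z$ is a one-dimensional subtorus of $T'$.

Parallel surfaces have disjoint closures. The fans of two surfaces that are not parallel share only the cones $0$ and $\pm v$. So their closures meet only inside $X^\circ$, over points $p_L$ at which the two curves in $T'$ have different tangents. Hence, after blowing up all the $\overline L$, the strict transforms of the $\overline Z$ are disjoint. They are isomorphic to the $\overline Z$. We blow them up too, and call the result $Y_0$. This is an even variety.

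Let $E_L$ and $E_Z$ be the exceptional divisors in $Y_0$, with classes $e_L$ and $e_Z$. On the first blowup, the ideal of $\overline Z$ is the product of the ideal of its strict transform and an invertible ideal. So $Y\to X$ factors through $Y_0$, by the universal property of blowing up. \emph{We may therefore assume that $Y=Y_0$.} We use the same symbols for classes and toric divisors of $X$ and for their pullbacks.

The preimage of $X^\circ$ in $Y_0$ is the product of a blowup of $T'$ with $\PP^1$. Thus $E_L=F_L\times\PP^1$, where $F_L$ is the blowup of $\PP^{n-2}$ at one point for each $Z\supset L$. The normal bundle of the strict transform of $C_Z$ is a sum of copies of one line bundle. So the part of $E_Z$ over $X^\circ$ is $C_Z\times\PP^{n-3}\times\PP^1$. Finally, $D=D_0\sqcup D_\infty\subset Y_0$ is obtained from two toric varieties by blowing up points and smooth rational curves, so $H^3(D;\ZZ/N)=0$.

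We need three more families of classes. For $\chi\in\Gamma$, consider the divisor
\[
a_\chi=\sum_{r:\ D_r\cap D_0\neq\emptyset}\langle\chi,r\rangle D_r ,
\]
which is linear in $\chi$. Its support is disjoint from $X^\circ$, and also from $D_\infty$ because $v$ is separated. The support of $a_\chi-\operatorname{div}\chi$ is disjoint from $D_0$.

For $\chi\in\B_Z$, let $\eta_\chi$ be the class of a fibre of $\chi\colon X\to\PP^1$. For each $Z$, choose $q_Z\in H^2(X;\ZZ)$ whose restriction to $\overline Z$ is the class of a curve $\overline L\subset\overline Z$. This class does not depend on $L$. Let $k_Z$ be the number of curves of $\cP$ in $Z$, and put
\[
Q_Z=\sum_{i=0}^{n-3}\binom{n-2}{i}e_Z^{\,n-3-i}(k_Zq_Z)^i,\qquad
S_{Z,\chi}=(-1)^n\prod_{\chi'\in\B_Z\setminus\{\chi\}}\eta_{\chi'} .
\]
Both classes have degree $2(n-3)$, which is positive.

\begin{lemma}\label{lemma:relations}
The following hold in $H^*(Y_0;\ZZ)$.
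\begin{enumerate}[label=(\alph*)]
\item $([D_0]-[D_\infty])e_L=0$, and $e_Le_{L'}=0$ for $L\neq L'$.
\item $a_\chi[D_0]=a_\chi[D_\infty]=a_\chi e_L=0$ for $\chi\in\Gamma$, and $a_\chi e_Z=a_\chi\eta_\chi=0$ for $\chi\in\B_Z$.
\item For $\chi\in\B_Z$,
\[
e_ZQ_Z+\eta_\chi S_{Z,\chi}+\sum_{L\subset Z}e_L^{\,n-2}=0 .
\]
\item On $E_L$, the class $S_{Z,\chi}$ restricts to zero and $Q_Z$ restricts to $e_Z^{\,n-3}$. If $L,L'\subset Z$, then $Q_Z(e_L-e_{L'})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the $\overline L$ are disjoint and $D_0-D_\infty$ has degree zero on them. The first half of (b) follows from the description of the supports. For the second half, note that $a_\chi$ is supported in the fibres of $\chi$ over $0$ and $\infty$, while $\overline Z$ lies in a fibre over $\CC^*$.

The classes $q_Z$ and $\eta_\chi$ have degree zero on every $\overline L$. For $q_Z$, this is because $\overline L$ is a translate of a curve of self-intersection zero in $\overline Z$. So these classes restrict to zero on $E_L$. For $L\subset Z$, the classes $e_L$ and $q_Z$ agree on the strict transform of $\overline Z$, hence
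\begin{equation}\label{eq:eZeL}
e_Ze_L=e_Zq_Z .
\end{equation}
Every term of $Q_Z$ is divisible by $e_Z$ or by $q_Z$, since $n\geq4$. This gives (d).

The exceptional class of $\Bl_{\overline Z}X$ pulls back to $\tau=e_Z+\sum_{L\subset Z}e_L$ on $Y_0$. Since $\overline Z$ has trivial normal bundle, the blowup relation of \cite[Appendix, Theorem 1]{Kee92} reads $(-\tau)^{n-2}+[\overline Z]=0$. We have $[\overline Z]=\prod_{\chi'\in\B_Z}\eta_{\chi'}$, so $\tau^{n-2}+\eta_\chi S_{Z,\chi}=0$. Expanding $\tau^{n-2}$ with (a) and \eqref{eq:eZeL} gives (c).
\end{proof}

\subsection{The cyclic system}\label{subsec:system}

The group $\Theta(\cS)$ is the quotient of $\bigoplus_{L\in\cP}\Gamma$ by the elements $[\chi]_L-[\chi]_{L'}$ with $L,L'\subset Z$ and $\chi\in\B_Z$. Write $g=\sum_L[\psi_L]_L$. Since $Ng=0$, there is a finite family of quadruples $(Z_c,L_c,L'_c,\chi_c)_{c\in\cC}$, with $L_c,L'_c\subset Z_c$ and $\chi_c\in\B_{Z_c}$, such that
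\begin{equation}\label{eq:cycle}
\sum_{c\in\cC}\delta_{c,L}\,\chi_c=N\psi_L\qquad\text{for all }L\in\cP .
\end{equation}
Here $\delta_{c,L}$ is the coefficient of $L$ in the formal difference $L_c-L'_c$. Repetitions are allowed in the family.

Fix a basis $\beta_1,\dots,\beta_{n-1}$ of $\Gamma$ and write $\chi_c=\sum_s\chi_{c,s}\beta_s$. From now on coefficients are in $\ZZ/N$. We set
\[
u_0=[D_0]-[D_\infty],\qquad u_1=(a_{\beta_s})_{s},\qquad u_4=(e_{L_c}-e_{L'_c})_{c\in\cC}.
\]
The columns of $u_2$ and the rows of $u_3$ are labelled by indices $j$ of three kinds: an index $c$ and an index $\bar c$ for each $c\in\cC$, and an index $(L,s)$ for each $L\in\cP$ and $1\leq s\leq n-1$. The entries are as follows, and all the others are zero.
\[
\begin{array}{c|l|l}
j&\text{column $j$ of }u_2&\text{row $j$ of }u_3\\ \hline
c&\chi_{c,s}\,e_{Z_c}\ \text{ in each position }s& Q_{Z_c}\ \text{ in position }c\\
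\bar c&\chi_{c,s}\,\eta_{\chi_c}\ \text{ in each position }s& S_{Z_c,\chi_c}\ \text{ in position }c\\
(L,s)&e_L\ \text{ in position }s&\chi_{c,s}\,e_L^{\,n-3}\ \text{ in each position $c$ with }L\subset Z_c
\end{array}
\]

\begin{lemma}
This is a cyclic system, with $d_0+\dots+d_4=n+1$.
\end{lemma}

\begin{proof}
We have $d_3=n-3$, and the other $d_i$ equal $1$. We use Lemma~\ref{lemma:relations}. Parts (a) and (b) give $u_4u_0=0$ and $u_0u_1=0$. The entries of $u_1u_2$ are $a_{\chi_c}e_{Z_c}$, $a_{\chi_c}\eta_{\chi_c}$ and $a_{\beta_s}e_L$, which vanish by (b). The entry $(s,c)$ of $u_2u_3$ is $\chi_{c,s}$ times the left-hand side of (c). The entries $c$ and $\bar c$ of $u_3u_4$ vanish by (d). The entry $(L,s)$ is $e_L^{\,n-2}\sum_c\delta_{c,L}\chi_{c,s}$, which is zero modulo $N$ by \eqref{eq:cycle}.
\end{proof}

\subsection{Evaluation}

For each $L$, choose a homomorphism $\lambda_L\colon\Gamma\to\CC$ with $\exp\lambda_L(\chi)=\chi(p_L)$. The character $\chi_c$ is constant on $Z_c$, so
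\[
\nu_c=\frac{\lambda_{L_c}(\chi_c)-\lambda_{L'_c}(\chi_c)}{2\pi i}
\]
is an integer.

\begin{proposition}\label{prop:evaluation}
There is a sign $\varepsilon$, depending only on $n$, such that $\int_{Y_0}\langle u\rangle=\varepsilon\sum_c\nu_c$ in $\ZZ/N$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of cochains.} Let $\mathbf 1$ be the canonical rational section of $\mathcal O(a_\chi)$ on $X$. It trivializes this bundle over $X^\circ$ and over $D_\infty$, while $\chi^{-1}\mathbf 1$ trivializes it over $D_0$. Fix a continuous function $h\colon\PP^1\to[0,1]$ with $h(0)=1$ and $h(\infty)=0$. The three sections
\begin{equation}\label{eq:triv}
\chi^{-1}\mathbf 1\ \text{ on }D_0,\qquad \mathbf 1\ \text{ on }D_\infty,\qquad \exp\bigl(-h\,\lambda_L(\chi)\bigr)\mathbf 1\ \text{ on }\overline L
\end{equation}
glue to a continuous trivialization over $D_0\cup D_\infty\cup\bigcup_L\overline L$, which is multiplicative in $\chi$. Pulling back the relative Chern class, we obtain a lift
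\[
\tilde a_\chi\in H^2\Bigl(Y_0,\ D\cup\bigcup_LE_L\Bigr)
\]
of $a_\chi$ that is linear in $\chi$. As entries of $A_1$ we take relative cocycles representing the $\tilde a_{\beta_s}$. Thus $A_1$ vanishes on $D$ and on every $E_L$, and $\alpha_c=\sum_s\chi_{c,s}(A_1)_s$ represents $\tilde a_{\chi_c}$.

We choose $A_2$ so that its column $c$ is $(\chi_{c,s}\epsilon_c)_s$, for a cocycle $\epsilon_c$ representing $e_{Z_c}$. The entries of $A_1A_2$ vanish on $D$. As $H^3(D)=0$, the map $H^4(Y_0,D)\to H^4(Y_0)$ is injective. So we may choose $A_{12}$ vanishing on $D$. Note that
\begin{equation}\label{eq:A12}
d(A_{12})_c=\alpha_c\,\epsilon_c .
\end{equation}
All the remaining choices are arbitrary.

\emph{Step 2: reduction to the divisors $E_L$.} We have $\int\langle u\rangle=\langle m,[D_0]-[D_\infty]\rangle$. On $D$ the entries of $A_{123}$ are cocycles and $m=A_{123}A_4$. Let $I\subset\PP^1$ be an arc with $\partial I=\{0\}-\{\infty\}$. The class $e_L\cap([D_0]-[D_\infty])\in H_*(D)$ is represented by $\partial(F_L\times I)$. Therefore
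\[
\int_{Y_0}\langle u\rangle=\sum_{c,L}\delta_{c,L}\,\bigl\langle d(A_{123})_c,\ F_L\times I\bigr\rangle .
\]
On $F_L\times I$ we have $A_1=0$. So there $dA_{123}=A_{12}A_3$, and $(A_{12})_j$ is a cocycle that vanishes on the boundary. Let $b_{j,L}\in H^3(F_L\times I,F_L\times\partial I)$ be its class. We obtain
\begin{equation}\label{eq:localized}
\int_{Y_0}\langle u\rangle=\sum_{j}\sum_{c,L}\delta_{c,L}\,\bigl\langle b_{j,L}\cup(u_3)_{jc},\ [F_L\times I]\bigr\rangle .
\end{equation}

The indices $j=\bar c$ contribute zero to \eqref{eq:localized}, by Lemma~\ref{lemma:relations}(d). For $j=(L,s)$, row $j$ of $u_3$ vanishes on $E_{L'}$ when $L'\neq L$. So this index contributes
\[
\bigl\langle b_{j,L}\cup e_L^{\,n-3},\ [F_L\times I]\bigr\rangle\sum_c\delta_{c,L}\chi_{c,s},
\]
which is zero by \eqref{eq:cycle}.

\emph{Step 3: the index $j=c$.} Put $Z=Z_c$ and fix a line $\mathfrak l\subset\PP^{n-3}$. For $L\subset Z$, the intersection $F_L\cap E_Z=\{p_L\}\times\PP^{n-3}$ is an exceptional divisor of the point blowup $F_L$. Hence
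\[
e_Z^{\,n-3}\cap[F_L]=(-1)^n[\{p_L\}\times\mathfrak l].
\]
By Lemma~\ref{lemma:relations}(d), the index $c$ contributes
\begin{equation}\label{eq:contribution}
(-1)^n\bigl\langle(A_{12})_c,\ (\{p_{L_c}\}-\{p_{L'_c}\})\times\mathfrak l\times I\bigr\rangle .
\end{equation}

Choose a path $\gamma$ in $C_Z$ from $p_{L'_c}$ to $p_{L_c}$, and consider the chain $\Pi=\gamma\times\mathfrak l\times I$ in $E_Z$. Its boundary is the chain appearing in \eqref{eq:contribution}, plus a chain in $D$, on which $A_{12}$ vanishes. By \eqref{eq:A12}, the contribution is $(-1)^n\langle\alpha_c\epsilon_c,\Pi\rangle$. The cocycle $\alpha_c$ vanishes on $\partial\Pi$, and $e_Z$ has degree $-1$ on $\mathfrak l$. By the K\"unneth formula the contribution equals
\[
(-1)^{n+1}\langle\tilde a_{\chi_c},\ \gamma\times I\rangle .
\]

The square $\gamma\times I$ maps into $X^\circ$, where $\mathbf 1$ is a trivialization. Up to a universal sign, $\langle\tilde a_{\chi_c},\gamma\times I\rangle$ is therefore the winding number of the ratio between \eqref{eq:triv} and $\mathbf 1$ along the boundary of the square. This ratio is $1$ on $\gamma\times\{\infty\}$. It is constant on $\gamma\times\{0\}$, because $\chi_c$ is constant on $C_Z$. Along the other two sides, run from $\infty$ to $0$, its logarithm varies by $-\lambda_{L_c}(\chi_c)$ and by $-\lambda_{L'_c}(\chi_c)$. The boundary traverses these sides in opposite directions. So the winding number is $\nu_c$, again up to a universal sign.
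\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:massey}]
By \eqref{eq:cycle},
\[
\frac{2\pi i}{N}\sum_c\nu_c=\frac1N\sum_{c,L}\delta_{c,L}\lambda_L(\chi_c)=\sum_L\lambda_L(\psi_L).
\]
The exponential of this number is $\prod_L\psi_L(p_L)=\phi(g)$. After replacing $u_0$ by $\varepsilon u_0$, the system has value $\phi(g)$ by Proposition~\ref{prop:evaluation}.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:torelli} and \ref{thm:formal}}\label{sec:proofs}

\subsection{Arrangements from lens spaces}

Fix $n\geq4$ and $N\geq2$. The product of the lens space $L(N,1)$ with $(S^1)^{n-4}$ is a closed manifold of dimension $n-1$. Let $\Sigma$ be an iterated barycentric subdivision of a PL triangulation of it. We subdivide so many times that every edge loop of length at most $n$ is null-homotopic.

Each vertex $y$ is the barycentre of a face of the previous triangulation. Let $\kappa(y)\in\{1,\dots,n\}$ be the number of vertices of that face, and call it the \emph{colour} of $y$. A \emph{chamber}, that is a maximal simplex, has one vertex of each colour. A \emph{panel} is a simplex with $n-1$ vertices.

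Choose a simplicial $1$-cocycle $\theta$ with values in $\ZZ/N$ and an integral $1$-cycle $\xi$, such that $N\xi$ is a boundary and $\theta(\xi)=1$. Choose also distinct prime numbers $s_1,\dots,s_n$ and $t_y$, one for each vertex $y$.

For an $N$-th root of unity $\zeta$, let $\HH_\zeta$ consist of the following hyperplanes in $\CC^{n+1}$:
\begin{align*}
&x_i=0&&\text{for }0\leq i\leq n,\\
&x_i=s_ix_0&&\text{for }1\leq i\leq n,\\
&x_{\kappa(z)}=\zeta^{\theta(y,z)}\,\frac{t_z}{t_y}\,x_{\kappa(y)}&&\text{for each edge $yz$ of }\Sigma .
\end{align*}
Let $T\subset\PP^n$ be the complement of the coordinate hyperplanes, and let $\A_\zeta$ be the toric arrangement cut on $T$ by the other hyperplanes. Both arrangements are essential.

\begin{lemma}\label{lemma:samedata}
The matroid of $\HH_\zeta$ and the combinatorial data of $\A_\zeta$ do not depend on $\zeta$. All flats and all layers are defined over $\QQ(\zeta)$.
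\end{lemma}

\begin{proof}
Regard an equation $x_j=\rho x_i$ as an edge from $i$ to $j$ with \emph{gain} $\rho$, in a multigraph on $\{0,\dots,n\}$. A simple cycle is \emph{balanced} if the product of its gains is $1$. By unique factorization, no cycle through $0$ is balanced. For the same reason, a cycle that avoids $0$ has a product of absolute value $1$ exactly when its edges close up to a loop in $\Sigma$. Such a loop has length at most $n$, so $\theta$ vanishes on it and the cycle is balanced. Hence the set of balanced cycles does not depend on $\zeta$.

A set of hyperplanes determines a spanning subgraph. The dimension of its intersection is the number of connected components in which all cycles are balanced and no coordinate is set to zero. A set of members of $\A_\zeta$ has nonempty intersection exactly when all its cycles are balanced. The intersection is then connected, and its lattice is spanned by the characters $x_j/x_i$ of the edges. The lemma follows.
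\end{proof}

For a chamber or a panel $\sigma$, let $W_\sigma$ be the intersection of the members of $\A_\zeta$ given by the edges of $\sigma$. It is nonempty because $\theta$ is a cocycle. It is a curve for a chamber and a surface for a panel, and it is stable under the cocharacter $v$ that rescales $x_0$. Let $\cZ$ be the set of the surfaces $W_\sigma$, and let $\cP$ be the set of nonempty intersections of two distinct surfaces.

\begin{lemma}\label{lemma:lens}
The set $\cS=\cP\sqcup\cZ$ is a ruled configuration of irreducible layers. There is $g\in\Theta(\cS)$ with $Ng=0$ and $\phi(g)=\zeta$.
\end{lemma}

\begin{proof}
Two panels have at least $n-2\geq2$ colours in common. If their surfaces meet, a comparison of the ratios $|x_j/x_i|$ shows that the panels have the same vertices in these colours. So two distinct surfaces that meet come from panels missing different colours. Their intersection is then a curve on which all the $x_j/x_i$ with $1\leq i,j\leq n$ are constant. The curve of a chamber is the intersection of the surfaces of two of its panels, and every panel lies in a chamber. Thus $\cS$ is a ruled configuration.

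The members of $\A_\zeta$ that contain a surface of $\cZ$ form a complete graph on $n-1$ vertices. Those that contain a curve of $\cP$ form a complete graph on $n$ vertices with at most one edge removed. These graphs are $2$-connected, so the layers are irreducible.

To an oriented edge $yz$ of $\Sigma$ we assign the element $[x_{\kappa(z)}/x_{\kappa(y)}]_{W_\sigma}$ of $\Theta(\cS)$, where $\sigma$ is a chamber containing $yz$. The link of the edge is a sphere of dimension $n-3\geq1$. Hence any two such chambers are joined by a sequence of chambers in which consecutive ones share a panel containing $yz$. So the element does not depend on $\sigma$. We obtain a homomorphism $C_1(\Sigma;\ZZ)\to\Theta(\cS)$. It kills the boundary of each triangle, as one sees by using a single chamber for the three edges. The image $g$ of $\xi$ therefore satisfies $Ng=0$. In $\phi(g)$ the factors $t_y$ cancel because $\xi$ is a cycle, and $\phi(g)=\zeta^{\theta(\xi)}=\zeta$.
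\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be a wonderful model of $\A_\zeta$ or of $\HH_\zeta$. By Lemma~\ref{lemma:samedata}, $Y$ and its boundary strata are defined over $\QQ(\zeta)$, and these strata generate the cohomology ring. Lemma~\ref{lemma:galois} gives $\KK(Y)\subseteq\QQ(\zeta)$. For the opposite inclusion it suffices, by Lemma~\ref{lemma:lens}, to check the hypotheses of Theorem~\ref{thm:massey}.

Suppose that $Y=Y(X_\Delta,\G)$ is a model of $\A_\zeta$. Every character $x_j/x_i$ generates the lattice of a member of $\A_\zeta$, so it has the equal-sign property. If $D_r$ meets $D_v$, it follows that $\langle x_0/x_i,r\rangle\geq0$ for all $i$. If $D_r$ meets $D_{-v}$, the opposite inequalities hold. Both together would force $r=0$, so $v$ is separated. By \ref{w:irreducible} we have $\cS\subseteq\G$, and by \ref{w:boundary} the required ideals are invertible on $Y$.

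Suppose now that $Y$ is a model of $\HH_\zeta$. Let $X$ be the permutohedral variety, that is, the closure of $T$ in the product of the spaces $\PP(\CC^J)$ over the nonempty subsets $J\subseteq\{0,\dots,n\}$. Its fan is the braid fan. This fan is good for $\A_\zeta$, so $v$ is separated in it by the previous paragraph. Any two coordinate hyperplanes lie in a circuit of size three of $\HH_\zeta$. Hence every flat $\{x_i=0:i\in J\}$ is irreducible, and there is a birational morphism $Y\to X$.

For $W\in\cS$ there are a set $J$ of colours and a point $w$ in the open torus of $\PP(\CC^J)$ such that $\overline W$ is the scheme-theoretic fibre of $X\to\PP(\CC^J)$ over $w$. The linear span $F$ of $W$ is a flat with $\CC^{n+1}/F=\CC^J/w$, and it is irreducible because $W$ is. The morphisms $Y\to\PP(\CC^J)$ and $Y\to\PP(\CC^J/w)$ together define a morphism $Y\to\Bl_w\PP(\CC^J)$. So the ideal of $\overline W$ is invertible on $Y$.

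Finally, the fields generated by roots of unity of orders $1,3,\dots,3^k$ are distinct. This gives the last assertion of the theorem.
\end{proof}

\subsection{Isotopy classes and formality}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
The equivalence of (i) and (ii) is Proposition~\ref{prop:isotopy}, and (iii) clearly implies (iv).

Assume (ii), and let $\mathcal U^0$ be the connected component of $\mathcal U$ that contains both arrangements. The closures of the $W(\psi)$ sweep out subvarieties of $X\times\mathcal U^0$. These subvarieties and the toric divisors intersect cleanly, and all the intersections are smooth over $\mathcal U^0$. Performing the blowups in this family, we obtain a smooth projective family of wonderful models whose boundary has relative simple normal crossings. Ehresmann's theorem for such pairs gives (iii).

Assume (iv). The class of a point is the product of the $[D_r]$ over a maximal cone, so $f$ has degree $1$. Write $\A=\A_1\times\A_2$. Then $\LL=\LL_1\times\LL_2$ and $\Theta(\LL)=\Theta(\LL_1)\oplus\Theta(\LL_2)$. By symmetry it is enough to show that $\phi(g)=\phi'(g)$ for a torsion element $g\in\Theta(\LL_1)$.

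Choose a one-dimensional layer $M\in\LL_2$; it is the whole torus if that has dimension one. The layers $W\times M$ with $W\in\LL_1^{\leq1}$ form a ruled configuration $\cS$, whose direction is separated since the fan is fine. Lemma~\ref{lemma:curves} gives a homomorphism
\[
\Theta(\LL_1)\simeq\Theta(\LL_1^{\leq1})\longrightarrow\Theta(\cS),\qquad[\chi]_W\longmapsto[\chi]_{W\times M},
\]
which is compatible with both $\phi$ and $\phi'$.

We apply the construction of Section~\ref{subsec:system} to the image of $g$, once for $\A$ and once for $\A'$. The relation \eqref{eq:cycle}, the bases and the classes $q_Z$ depend only on the combinatorial data, so we can make the same choices in both cases. We get cyclic systems $u$ on $Y$ and $u'$ on $Y'$, with values $\phi(g)$ and $\phi'(g)$. Their entries are polynomials in the $[D_r]$, the $e_L$ and the $e_Z$. By \ref{w:boundary}, on $Y$ we have
\[
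e_L=\sum_{U\subseteq L}[D_U],\qquad e_Z=\sum_{U\subseteq Z}[D_U]-\sum_{L\subset Z}e_L ,
\]
where $U$ runs over the layers, and the same formulas hold on $Y'$. So the entries of $u$ and $u'$ are the same polynomials in the boundary classes. Hence $f^*u'=u$, and the two values are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Let $H_1,\dots,H_{n-1}$ be the given members of $\A$, with characters $\chi_1,\dots,\chi_{n-1}$, and let $v$ be the direction of their intersection. They are the preimages of an essential divisorial arrangement in $T/T_v$. Their layers of dimension one and two form a ruled configuration $\cS$. By Lemma~\ref{lemma:curves}, $\Theta(\cS)$ is the group of all the layers of this subarrangement.

The number of curves is the index in $v^\perp$ of the lattice $\Gamma'$ spanned by the $\chi_i$. So there is $\psi\in v^\perp\setminus\Gamma'$ with $\ell\psi\in\Gamma'$, and $\psi$ takes different values on two of the curves, say $L$ and $L'$. We have $[\chi_i]_L=[\chi_i]_{H_i}=[\chi_i]_{L'}$ for all $i$. Hence $g=[\psi]_L-[\psi]_{L'}$ satisfies $\ell g=0$ and $\phi(g)\neq1$. Theorem~\ref{thm:massey} gives a cyclic system modulo $\ell$ with $\langle u\rangle\neq0$, and Lemma~\ref{lemma:welldefined} concludes the proof.
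\end{proof}

\section{A remark on low dimension}\label{sec:low}

We finish by showing that the hypothesis $n\geq4$ in Theorem~\ref{thm:main} cannot be relaxed. We use the theorem of Wall \cite{Wal66} and Jupp \cite{Jup73}. It states that a closed, oriented, simply connected smooth $6$-manifold with torsion-free homology is determined up to diffeomorphism by $b_3$, the cubic form on $H^2$, the class $w_2$ and the linear form $p_1$ on $H^2$.

\begin{proposition}\label{prop:low}
In dimension $n\leq3$, the diffeomorphism type of a wonderful model depends only on the combinatorial data, the fan and the building set in the toric case, and only on the matroid and the building set in the linear case.
\end{proposition}

\begin{proof}
For $n=1$ the model is $\PP^1$. For $n=2$ it is the blowup of a fixed surface at a fixed number of distinct points.

Let $n=3$. The model is simply connected and even. The boundary divisors span $H^2$, and the cubic form in terms of them is combinatorial by Section~\ref{sec:models}. The first Chern class is combinatorial too, since
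\[
c_1=\sum_r[D_r]-\sum_{G\in\G}(\cd G-1)[D_G]
\qquad\text{or}\qquad
c_1=4\eta-\sum_{0\neq F\in\G}(\cd F-1)[D_F].
\]
In the second formula $\eta$ is the hyperplane class, which is the sum of the $[D_F]$ over the flats $0\neq F\in\G$ contained in a fixed hyperplane of the arrangement. Each boundary divisor $D$ is a smooth rational surface, so Noether's formula and adjunction give
\[
c_2\cdot D=12-(c_1-D)^2\cdot D+(c_1-D)\cdot D^2 .
\]
Thus $w_2=c_1\bmod2$ and $p_1=c_1^2-2c_2$ are combinatorial, and the theorem of Wall and Jupp applies.
\end{proof}

\begin{thebibliography}{DGMS75}

\bibitem[AM69]{AM69} M.~Artin and B.~Mazur, \emph{Etale homotopy}, Lecture Notes in Math. 100, Springer, 1969.

\bibitem[CCM81]{CCM81} J.~Carlson, H.~Clemens, and J.~Morgan, \emph{On the mixed Hodge structure associated to $\pi_3$ of a simply connected complex projective manifold}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981).

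\bibitem[Che25]{Che25} R.~Cheng, \emph{On the tangent bundle and the divisor theory of a general matroid}, arXiv:2510.06609.

\bibitem[CH22]{CH22} J.~Cirici and G.~Horel, \emph{\'Etale cohomology, purity and formality with torsion coefficients}, J. Topol. \textbf{15} (2022); corrected version, arXiv:1806.03006.

\bibitem[DG18]{DG18} C.~De~Concini and G.~Gaiffi, \emph{Projective wonderful models for toric arrangements}, Adv. Math. \textbf{327} (2018).

\bibitem[DG19]{DG19} C.~De~Concini and G.~Gaiffi, \emph{Cohomology rings of compactifications of toric arrangements}, Algebr. Geom. Topol. \textbf{19} (2019).

\bibitem[DP95]{DP95} C.~De~Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995).

\bibitem[DGMS75]{DGMS75} P.~Deligne, P.~Griffiths, J.~Morgan, and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975).

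\bibitem[DW89]{DW89} A.~Dress and W.~Wenzel, \emph{Geometric algebra for combinatorial geometries}, Adv. Math. \textbf{77} (1989).

\bibitem[Eke86]{Eke86} T.~Ekedahl, \emph{Two examples of smooth projective varieties with nonzero Massey products}, in Lecture Notes in Math. 1183, Springer, 1986.

\bibitem[FY04]{FY04} E.~M. Feichtner and S.~Yuzvinsky, \emph{Chow rings of toric varieties defined by atomic lattices}, Invent. Math. \textbf{155} (2004).

\bibitem[FP23]{FP23} S.~Fomin and P.~Pylyavskyy, \emph{Incidences and tilings}, arXiv:2305.07728.

\bibitem[GP26]{GP26} R.~Gandhi and E.~Partida, \emph{Algebraic cobordism rings of wonderful varieties and matroids}, arXiv:2606.12645.

\bibitem[GPS24]{GPS24} L.~Giordani, R.~Pagaria, and V.~Siconolfi, \emph{Cohomology rings of toric wonderful model}, arXiv:2410.03520.

\bibitem[Jup73]{Jup73} P.~E. Jupp, \emph{Classification of certain $6$-manifolds}, Proc. Cambridge Philos. Soc. \textbf{73} (1973).

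\bibitem[Kee92]{Kee92} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992).

\bibitem[LLPP24]{LLPP24} M.~Larson, S.~Li, S.~Payne, and N.~Proudfoot, \emph{$K$-rings of wonderful varieties and matroids}, Adv. Math. \textbf{441} (2024).

\bibitem[Li09]{Li09} L.~Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. \textbf{58} (2009).

\bibitem[Mat06]{Mat06} D.~Matei, \emph{Massey products of complex hypersurface complements}, in Adv. Stud. Pure Math. 43, Math. Soc. Japan, 2006.

\bibitem[May69]{May69} J.~P. May, \emph{Matric Massey products}, J. Algebra \textbf{12} (1969).

\bibitem[Pag19]{Pag19} R.~Pagaria, \emph{Combinatorics of toric arrangements}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{30} (2019); arXiv:1710.00409.

\bibitem[RU22]{RU22} D.~Ranganathan and J.~Usatine, \emph{Gromov--Witten theory and invariants of matroids}, Selecta Math. (N.S.) \textbf{28} (2022); arXiv:2108.08806.

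\bibitem[Ryb11]{Ryb11} G.~L. Rybnikov, \emph{On the fundamental group of the complement of a complex hyperplane arrangement}, Funct. Anal. Appl. \textbf{45} (2011).

\bibitem[Wal66]{Wal66} C.~T.~C. Wall, \emph{Classification problems in differential topology. V. On certain $6$-manifolds}, Invent. Math. \textbf{1} (1966).

\bibitem[Zas03]{Zas03} T.~Zaslavsky, \emph{Biased graphs. IV. Geometrical realizations}, J. Combin. Theory Ser. B \textbf{89} (2003).

\end{thebibliography}

\end{document}
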